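# Mixed Graded/Linear Logic Is Complete for Ungraded Models: Coherence, Canonical Forms, and Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graded modal logics refine the of-course modality of linear logic with grades from a preordered semiring. Vollmer, Marshall, Eades and Orchard split the graded modality in two, obtaining Mixed Graded/Linear logic (mGL), and stated soundness and completeness for monoidal adjunctions equipped with a semiring action. Their completeness argument assumes that derivations of the same judgment are equivalent. We prove this coherence property, and we show that completeness does not need the action. For every preordered semiring, two derivations of a sequent agree in all models exactly when they agree in one fixed Linear/Non-Linear model that ignores grades. We give an explicit complete equational theory with canonical forms. For every semiring, equality is graph-isomorphism-complete on cut-free derivations and Tower-complete on arbitrary derivations. Coherence and completeness extend to a graded function arrow with restricted codomain. Without that restriction, completeness for ungraded models fails.

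## 1 Introduction

In linear logic, the modality $!$ marks the hypotheses that may be copied and discarded. Graded logics replace it by a family of modalities indexed by a semiring, whose elements record how a hypothesis is used [6, 10]. Their proofs therefore contain choices that ordinary proofs lack: how to divide a grade between two subproofs, where to approximate it, and at which grade to open a pair. It is natural to ask whether these choices affect the meaning of a proof.

Benton's Linear/Non-Linear logic (LNL) explains $!$ as an adjunction between a linear world and a Cartesian one [5]. Graded comonads have a similar resolution into an adjunction and an action [9, 15]. Vollmer, Marshall, Eades and Orchard [25] turned this resolution into a logic, mGL. Their main semantic result says that two derivations are equivalent if and only if they agree in every adjunction with a strict exponential action.

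That theorem quantifies over all models for the given semiring and gives no test for equality. Its proof also assumes that derivations of one judgment are equivalent, and the proof of this assumption is omitted [25, Appendix C.6]. We do not use the theorem. We specify the equational theory by β, η and commuting conversions, and prove the following for **every** preordered semiring.

- **Completeness for one ungraded model** (Theorem 10). Equality in all mGL models coincides with equality in a single LNL model, which does not depend on the semiring. In particular, erasing grades is faithful. Corollary 12 identifies the image of erasure.
- **Coherence** (Corollary 11). Derivations of the same judgment have the same denotation, even though terms carry no type annotations.
- **Exact complexity** (Theorem 13). Equality is decidable without inspecting any grade. It is graph-isomorphism-complete for cut-free derivations and Tower-complete in general.

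Thus grades determine which proofs exist, but have no influence on which proofs are equal.

The graded fragment of mGL has no implication, and adding one is left as further work in [25]. Our first two results also cover a graded arrow whose codomain is neither a unit nor a tensor. Proposition 14 shows that Theorem 10 fails for an unrestricted arrow.

**Roadmap.** Section 2 presents the logic, its equational theory and its canonical forms. Section 3 proves completeness and coherence. Section 4 determines the complexity of equality. Section 5 discusses the graded arrow and related work. The longer proofs are in Appendices A–D.

## 2 Mixed Graded/Linear Logic: Proofs and Terms

Fix a semiring $(\mathcal R,1,\cdot,0,+)$ with a preorder $\le$ for which both operations are monotone. Multiplication need not be commutative. Formulas are:

$$
\begin{array}{ll}
\text{(Graded)} & X,Y ::= U \mid \mathsf J \mid X\boxtimes Y\\
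\text{(Prime)} & U ::= p \mid \mathsf{Lin}\,A \mid X\to_r U\\
\text{(Linear)} & A,B ::= a \mid \mathsf I \mid A\otimes B \mid A\multimap B \mid \mathsf{Grd}_r X
\end{array}
$$

Here $p$ and $a$ range over possibly empty sets of atoms. We write mGL for the logic without $\to_r$, and $\mathrm{mGL}^{\to}$ for the logic with it. Sections 2 and 3 apply to both.

### 2.1 Sequent Calculus

A graded context $\Phi=\delta\odot\Delta$ is a list of hypotheses $x:_rX$, with grade vector $\delta$. The context $r\Phi$ has its grades multiplied on the left by $r$. Judgments are graded, $\Phi\vdash t:X$, or mixed, $\Phi;\Gamma\vdash l:A$, where $\Gamma$ is linear. A *sequent* is a judgment with its term omitted. Exchange is allowed in both contexts.

Write $\Phi\triangleright s$ for a judgment of either kind. The rules common to both kinds are:

$$
\frac{\Phi\triangleright s}{\Phi,x:_0X\triangleright s}\,\mathsf{weak}\qquad
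\frac{\Phi,x:_qX,y:_rX\triangleright s}{\Phi,x:_{q+r}X\triangleright s[x/y]}\,\mathsf{cont}\qquad
\frac{\Phi,x:_qX\triangleright s\quad q\le r}{\Phi,x:_rX\triangleright s}\,\mathsf{sub}
$$

$$
\frac{\Phi\triangleright s}{\Phi,z:_r\mathsf J\triangleright \mathsf{let}\ \mathsf j=z\ \mathsf{in}\ s}\,\mathsf J_L\qquad
\frac{\Phi,x:_rX,y:_rY\triangleright s}{\Phi,z:_rX\boxtimes Y\triangleright \mathsf{let}\,(x,y)=z\ \mathsf{in}\ s}\,\boxtimes_L
$$

$$
\frac{\Phi'\vdash t:X\quad \Phi,x:_rX\triangleright s}{\Phi,r\Phi'\triangleright s[t/x]}\,\mathsf{gcut}\qquad
\frac{\Phi'\vdash t:X\quad \Phi,y:_qU\triangleright s}{\Phi,f:_q(X\to_rU),qr\Phi'\triangleright s[f\,t/y]}\to_L
$$

The graded fragment has the axioms $x:_1X\vdash x:X$ and $\vdash\mathsf j:\mathsf J$, and the rules:

$$
\frac{\Phi\vdash t:X\quad\Phi'\vdash t':Y}{\Phi,\Phi'\vdash(t,t'):X\boxtimes Y}\,\boxtimes_R\qquad
\frac{\Phi,x:_rX\vdash t:U}{\Phi\vdash\lambda x.t:X\to_rU}\to_R\qquad
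\frac{\Phi;\emptyset\vdash l:A}{\Phi\vdash\mathsf{Lin}\,l:\mathsf{Lin}\,A}\,\mathsf{Lin}_R
$$

The mixed fragment has the usual identity, cut, left and right rules for $\mathsf I,\otimes,\multimap$, which concatenate the graded contexts of their premises. It also has:

$$
\frac{\Phi;x:A,\Gamma\vdash l:B}{\Phi,z:_1\mathsf{Lin}\,A;\Gamma\vdash l[\mathsf{Unlin}\,z/x]:B}\,\mathsf{Lin}_L\qquad
\frac{\Phi\vdash t:X}{r\Phi;\emptyset\vdash\mathsf{Grd}\,r\,t:\mathsf{Grd}_rX}\,\mathsf{Grd}_R
$$

$$
\frac{\Phi,x:_rX;\Gamma\vdash l:B}{\Phi;y:\mathsf{Grd}_rX,\Gamma\vdash\mathsf{let}\ \mathsf{Grd}\,r\,x=y\ \mathsf{in}\ l:B}\,\mathsf{Grd}_L
$$

A cut against a left rule gives the corresponding elimination rule, so the natural deduction rules are derivable with the same terms. Terms are unannotated, but each derivation supplies types for the bound variables of its term.

### 2.2 Core Terms

We flatten graded formulas into lists of primes, and merge $\mathsf I$, $\otimes$ and $\mathsf{Grd}_r$ into one tuple type. With $\rho$ ranging over grade vectors, the core types and terms are:

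$$
\begin{aligned}
U&::=p\mid\mathsf{Lin}\,A\mid(\rho\odot\vec U\to U) &
A&::=a\mid A\multimap B\mid\langle\rho\odot\vec U;\vec A\rangle\\
t&::=z\mid\mathsf{Lin}\,l\mid\lambda\vec z.t\mid t\,\vec t &
l,m&::=x\mid\mathsf{Unlin}\,t\mid\lambda x.l\mid l\,m\mid\langle\vec t;\vec l\rangle\mid\mathsf{let}\ \xi=m\ \mathsf{in}\ l
\end{aligned}
$$

Here $\xi=\langle\vec z;\vec x\rangle$ is a pattern. Core terms are simply typed in contexts $\Delta;\Gamma$, and binders and tuples carry their types. Each linear variable $x$ occurs exactly once. Graded variables $z$ are unrestricted. Graded terms $t$ have no free linear variables.

**Definition 1 (Usage).** The usage $u(s)$ of a core term is the grade vector over $\Delta$ defined below. We write $u_\rho(\vec t)=\sum_k\rho_k\,u(t_k)$, and $\rho$ is read from the type of the tuple or function.

- $u(z)$ is the unit vector at $z$, and $u(x)=0$.
- $\mathsf{Lin}$, $\mathsf{Unlin}$ and $\lambda x$ leave usage unchanged, and $u(l\,m)=u(l)+u(m)$.
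- $u\langle\vec t;\vec l\rangle=u_\rho(\vec t)+\sum_ku(l_k)$ and $u(t\,\vec t)=u(t)+u_\rho(\vec t)$.
- $u(\mathsf{let}\ \xi=m\ \mathsf{in}\ l)=u(m)+u(l){\restriction}\Delta$ and $u(\lambda\vec z.t)=u(t){\restriction}\Delta$.

A term is *well graded* if, at every binder of graded variables $\vec z$ with declared grades $\rho$, the usage of $\vec z$ in the body is at most $\rho$. It *fits* $\delta$ if, in addition, $u(s)\le\delta$. A list $\vec t$ fits $\delta$ if its members are well graded and $\sum_ku(t_k)\le\delta$.

The translation $(-)^\flat$ sends a graded formula to a list of primes:

$$\mathsf J^\flat=(),\qquad (X\boxtimes Y)^\flat=X^\flat,Y^\flat,\qquad (X\to_rU)^\flat=((r,\dots,r)\odot X^\flat\to U^\flat).$$

On linear formulas we put

$$\mathsf I^\flat=\langle;\rangle,\qquad (A\otimes B)^\flat=\langle;A^\flat,B^\flat\rangle,\qquad (\mathsf{Grd}_rX)^\flat=\langle(r,\dots,r)\odot X^\flat;\rangle.$$

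Atoms, $\mathsf{Lin}$ and $\multimap$ are preserved. A hypothesis $x:_rX$ becomes a list $x^\flat$ of variables, each of grade $r$. This defines $\delta^\flat$.

A graded term becomes a list of core terms. Here $\mathsf j$ gives the empty list, pairing gives concatenation, and

$$(\mathsf{let}\ \mathsf j=t\ \mathsf{in}\ s)^\flat=s^\flat,\qquad(\mathsf{let}\,(x,y)=t\ \mathsf{in}\ s)^\flat=s^\flat[t^\flat/x^\flat,y^\flat].$$

Every other term former becomes the corresponding core former. The translation commutes with substitution. The *core term* of a derivation is the translation of its annotated term.

A *frame* $F$ is one of

$$\lambda x.[\,],\quad [\,]\,m,\quad l\,[\,],\quad\langle\vec t;\vec l,[\,],\vec m\rangle,\quad\mathsf{let}\ \xi'=[\,]\ \mathsf{in}\ l,\quad\mathsf{let}\ \xi'=m\ \mathsf{in}\ [\,].$$

**Definition 2 (Equational theory).** The core equations are:

$$
\begin{array}{lll}
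(\beta)&(\lambda x.l)\,m=l[m/x] & (\lambda\vec z.t)\,\vec t=t[\vec t/\vec z]\\
&\mathsf{Unlin}(\mathsf{Lin}\,l)=l & \mathsf{let}\ \xi=\langle\vec t;\vec m\rangle\ \mathsf{in}\ l\;=\;l[\vec t,\vec m/\xi]\\
(\eta)&l=\lambda x.\,l\,x & t=\lambda\vec z.\,t\,\vec z\\
&t=\mathsf{Lin}(\mathsf{Unlin}\,t) & l\;=\;\mathsf{let}\ \xi=l\ \mathsf{in}\ \xi
\end{array}
$$

$$(\mathrm{cc})\qquad F[\mathsf{let}\ \xi=m\ \mathsf{in}\ l]\;=\;\mathsf{let}\ \xi=m\ \mathsf{in}\ F[l]$$

In (cc), $F$ binds no free variable of $m$, and $\xi$ is fresh for $F$. For derivations of one sequent with grade vector $\delta$, write $\Pi_1\equiv\Pi_2$ if their core terms are joined by a chain of these equations, applied to subterms, in which every term (or list) fits $\delta^\flat$.

### 2.3 Metatheory

A *step* is a left-to-right use of (β) or (η), or a use of (cc) in either direction. Write $\approx$ for the congruence generated by (cc) alone.

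**Lemma 3 (Usage).**

1. Substitution of well-graded terms preserves well-gradedness. Moreover $u(l[m/x])=u(l)+u(m)$, and $u(s[\vec t])=u_{u(s)}(\vec t)$ when $\vec t$ replaces all the graded variables.
2. Steps preserve fitting $\delta$.
3. The core term of a derivation with grade vector $\delta$ fits $\delta^\flat$.

*Proof.* The usage of $z$ is a sum over its occurrences. Each occurrence contributes the product of the grades $\rho_k$ on the path from the root to it. The path to a free linear variable, or to the hole of a frame, meets no grade. This gives (1), and shows that (cc) leaves usages unchanged. So does (η), by inspection.

A β-step changes usage only when it substitutes for graded variables. It then replaces $u_\rho(\vec t)$ by $u_{\rho'}(\vec t)$, where $\rho'\le\rho$ is their usage in the body. Monotonicity gives (2).

Part (3) follows by induction on the derivation. For gcut, the variables $x^\flat$ have usage $\rho'\le(r,\dots,r)$, so the substitution contributes $u_{\rho'}(t^\flat)\le r\sum_ku(t^\flat_k)$. The rule $\to_L$ is such a cut. The other rules follow directly from (1) and Definition 1. ∎

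*Neutral* terms $h,e$ and *normal* terms $v,n$ are given by:

$$
\begin{aligned}
h&::=z\mid h\,\vec v & v&::=h\ (\text{of atomic type})\mid\mathsf{Lin}\,n\mid\lambda\vec z.v\\
e&::=x\mid\mathsf{Unlin}\,h\mid e\,n\mid\mathsf{let}\ \xi=e\ \mathsf{in}\ e' & n&::=e\ (\text{of atomic type})\mid\lambda x.n\mid\langle\vec v;\vec n\rangle\mid\mathsf{let}\ \xi=e\ \mathsf{in}\ n
\end{aligned}
$$

Both classes are closed under $\approx$. The context determines the type of a neutral term. By simultaneous induction, the context and type of a normal term therefore determine all its annotations.

**Lemma 4 (Normalisation).** Every core term rewrites by steps to a normal term. This takes time bounded by a tower of exponentials in the size of the term, of height linear in the maximum height of the types of its subterms. For terms without redexes, in the sense of Appendix A, polynomial time suffices.

*Proof.* By induction on the degree of redexes (Appendix A). ∎

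To compare normal terms, we float each let outwards as far as frames allow and forget the order of the lets that end up together. Assume that all bound variables are distinct. A *block* is a finite **set** of definitions $\xi=b$.

**Definition 5 (Canonical form).** For a linear term $l$, define a block and a body, $\mathsf{can}(l)=(D_l,b_l)$, by:

$$
\begin{aligned}
\mathsf{can}(x)&=(\emptyset,x) &
\mathsf{can}(\mathsf{Unlin}\,t)&=(\emptyset,\mathsf{Unlin}\,\mathsf{can}(t))\\
\mathsf{can}(l\,m)&=(D_l\cup D_m,\ b_l\,b_m) &
\mathsf{can}\langle\vec t;\vec l\rangle&=(\textstyle\bigcup_kD_{l_k},\ \langle\mathsf{can}(\vec t);b_{l_1},b_{l_2},\dots\rangle)\\
\mathsf{can}(\lambda x.l)&=(D_l\setminus E,\ \lambda x.(E,b_l)) &
\mathsf{can}(\mathsf{let}\ \xi=m\ \mathsf{in}\ l)&=(D_m\cup\{\xi=b_m\}\cup D_l,\ b_l)
\end{aligned}
$$

Here $E$ is the least subset of $D_l$ containing every definition in which $x$, or a variable defined in $E$, occurs free. On graded terms, $\mathsf{can}$ acts componentwise. In particular $\mathsf{can}(\mathsf{Lin}\,l)=\mathsf{Lin}(D_l,b_l)$. Canonical forms carry no types or grades, and are compared up to renaming of bound variables.

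**Lemma 6.** Normal terms of the same type in the same context are related by $\approx$ if and only if their canonical forms agree.

*Proof.* See Appendix B. ∎

## 3 Model

**Definition 7 (Model, after [25]).** An *mGL model* consists of:

- a symmetric monoidal category $(\mathcal C,\boxtimes,\mathsf J)$ and a symmetric monoidal closed category $(\mathcal M,\otimes,\mathsf I)$;
- a symmetric monoidal adjunction $\mathsf{Mny}\dashv\mathsf{Lin}$, with $\mathsf{Mny}:\mathcal C\to\mathcal M$;
- an object for each atom;
- a strict exponential action $\odot:\mathcal R^{\mathrm{op}}\times\mathcal C\to\mathcal C$.

The last item means the following. We have $1\odot-=\mathrm{Id}$ and $(qr)\odot-=q\odot(r\odot-)$, compatibly with the order. Each $r\odot-$ is a strict symmetric monoidal functor. There are natural transformations

$$\mathsf{weak}_X:0\odot X\to\mathsf J,\qquad\mathsf{contr}_{q,r,X}:(q+r)\odot X\to(q\odot X)\boxtimes(r\odot X),$$

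with $\mathsf{contr}$ associative, commutative, unital for $\mathsf{weak}$, and natural in the grades. They satisfy

$$r\odot\mathsf{weak}_X=\mathsf{weak}_X=\mathsf{weak}_{r\odot X},$$

$$r\odot\mathsf{contr}_{q,q',X}=\mathsf{contr}_{rq,rq',X},\qquad\mathsf{contr}_{q,q',r\odot X}=\mathsf{contr}_{qr,q'r,X}.$$

These transformations, and the approximation maps $r\odot X\to q\odot X$ for $q\le r$, are monoidal in $X$. For $\mathrm{mGL}^{\to}$ we also require $\mathcal C$ to be closed.

Monoidality of the transformations is standard for graded exponential comonads. It is implicit in [25], where it is used to cut a context of several hypotheses against a contraction.

The functor $\mathsf{Mny}$ is strong monoidal. We suppress its structure isomorphisms, associators, unitors, and the brackets around interpretations of types. The formula $\mathsf{Grd}_rX$ denotes $\mathsf{Mny}(r\odot X)$, and $X\to_rU$ denotes the internal hom from $r\odot X$ to $U$. A context $\delta\odot\Delta$ denotes the tensor of the objects $\delta_k\odot X_k$. Derivations denote morphisms

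$$\delta\odot\Delta\to X\qquad\text{or}\qquad\mathsf{Mny}(\delta\odot\Delta)\otimes\Gamma\to A.$$

The rules are interpreted as in [25]:

- Structural rules precompose with the corresponding structure maps.
- $\mathsf J_L$, $\boxtimes_L$ and $\mathsf{Grd}_L$ only rearrange the domain.
- gcut precomposes with $r\odot[\![\Pi]\!]$, and $\mathsf{Grd}_R$ gives $\mathsf{Mny}(r\odot[\![\Pi]\!])$.
- $\mathsf{Lin}_R$ is transposition, and $\mathsf{Lin}_L$ uses the counit.
- The remaining rules use the monoidal and closed structures. In particular, $\to_L$ is a gcut with an evaluation.

An *LNL model* is a model in which $\mathcal C$ is Cartesian closed and $r\odot X=X$, with identities as approximations, and with weakening and contraction given by terminal maps and diagonals. It is a model for every $\mathcal R$, and its interpretation ignores grades. Write $|-|$ for *erasure*, the passage from $\mathcal R$ to the one-element semiring.

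**Lemma 8 (Factorisation and soundness).** In any model, each term or list $s$ that fits $\delta$ has an interpretation $[\![s]\!]_\delta$ with these properties.

1. Steps preserve $[\![s]\!]_\delta$.
2. If $\Pi$ has core term $s$ and grade vector $\delta$, then $[\![\Pi]\!]=[\![s]\!]_{\delta^\flat}$, up to the canonical isomorphisms between formulas and their translations.

In an LNL model, $[\![s]\!]_\delta$ is the ordinary interpretation of $|s|$.

*Proof.* We interpret each term at its exact usage and then approximate (Appendix C). ∎

**Lemma 9 (Separation).** There is an LNL model $\mathcal N$, depending only on the sets of atoms, in which erased normal terms of the same type and context have equal denotations only if they are related by $\approx$.

*Proof.* We take presheaves on a category whose morphisms are sequences of lets (Appendix D). ∎

**Theorem 10 (Completeness for one ungraded model).** Let $\mathcal R$ be any preordered semiring, and let $\Pi_1,\Pi_2$ derive the same sequent of mGL or $\mathrm{mGL}^{\to}$. The following are equivalent.

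1. $\Pi_1\equiv\Pi_2$.
2. $[\![\Pi_1]\!]=[\![\Pi_2]\!]$ in every model.
3. $[\![\Pi_1]\!]=[\![\Pi_2]\!]$ in $\mathcal N$.
4. Normal forms of their core terms have the same canonical form.
5. $|\Pi_1|\equiv|\Pi_2|$.

*Proof.* Choose any normal forms $n_1,n_2$ by Lemma 4. For a graded sequent these are lists, which we treat componentwise. By Lemma 3, every term on the way to $n_i$ fits $\delta^\flat$.

Lemma 8 gives (1) ⇒ (2), and (2) ⇒ (3) is immediate.

Assume (3). By Lemma 8, $|n_1|$ and $|n_2|$ have equal denotations in $\mathcal N$. For lists we can project to components, since $\boxtimes$ is Cartesian in $\mathcal N$. Lemma 9 gives $|n_1|\approx|n_2|$. Lemma 6 for the one-element semiring then gives $\mathsf{can}(n_1)=\mathsf{can}(n_2)$, which is (4).

Assume (4). Lemma 6 for $\mathcal R$ gives $n_1\approx n_2$. By Lemma 3, every term in this chain fits $\delta^\flat$. Hence (1) holds.

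Finally, (3) is unchanged by erasure. The equivalence of (1) and (3) for the one-element semiring therefore gives (3) ⇔ (5). ∎

**Corollary 11 (Coherence).** Two derivations of the same judgment, with the same unannotated term, are equivalent and have the same denotation in every model.

*Proof.* By Theorem 10 we may assume that $\mathcal R$ has one element. Let $s_1,s_2$ be the annotated terms of the derivations $\Pi_1,\Pi_2$.

We use anti-unification [21]. For formulas $T_1,T_2$ that are both graded or both linear, define $T_1\wedge T_2$ as follows. If they have the same outer connective, or are the same atom, keep it and recurse. Otherwise take a new atom indexed by $(T_1,T_2)$. Combining the two annotations in this way gives a well-typed term $s$, because each term former requires the same outer connectives in both typings. Its sequent is unchanged, since $T\wedge T=T$. The natural deduction rules give a derivation $\Pi$ of $s$.

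Replacing each new atom by its $i$th index turns $\Pi$ into a derivation with annotated term $s_i$. By Lemma 8(2), $[\![\Pi_1]\!]$ and $[\![\Pi_2]\!]$ are thus the denotations of $\Pi$ under two valuations of the new atoms. A normal form of the core term of $\Pi$ contains no new atom, since its annotations are determined by the sequent. Its denotation is therefore the same under both valuations. Apply Lemma 8(1) and Theorem 10. ∎

A normal term for an erased sequent $|S|$ has a unique annotation by graded types that agrees with $S$. No conflict can arise, because neutral terms are used as normal terms only at atomic types.

**Corollary 12 (The image of erasure).** Let $S$ be a sequent with grade vector $\delta$. Erasure injects the equivalence classes of derivations of $S$ into those of $|S|$. A class lies in the image if and only if its normal form, annotated according to $S$, fits $\delta^\flat$.

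*Proof.* Injectivity is Theorem 10. Necessity of the condition follows from Lemmas 3 and 6 and Theorem 10.

For sufficiency, use $\mathsf J_L$ and $\boxtimes_L$ to reduce to a context of primes. Build a derivation at the exact usage by induction on the normal term. Use the natural deduction rule for each former, with $\mathsf J_R$ and $\boxtimes_R$ to assemble lists and $\mathsf J_L$ and $\boxtimes_L$ to bind them. Use weak for unused variables and cont to merge contexts. Well-gradedness justifies an application of sub at each binder, and fitting $\delta^\flat$ justifies one at the root. ∎

## 4 Deciding Equality

Let GI denote graph isomorphism. Tower is the class of problems solvable in time a tower of exponentials of elementary height. We use the following form of Statman's theorem [23], [18, Theorem 3.1]: deciding whether a closed simply typed term $M:o\to o\to o$ is β-equal to $\lambda xy.x$ is Tower-hard under elementary reductions.

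**Theorem 13 (Complexity).** For every preordered semiring, equality of two given mGL derivations of the same sequent is

1. GI-complete under polynomial-time many-one reductions, when both are cut-free;
2. Tower-complete in general.

The algorithms never inspect grades. Each lower bound holds at a fixed sequent without atoms, for derivations using only the grades $0$ and $1$.

*Proof.* **Upper bounds.** In a cut-free mGL derivation, the only substitutions are renamings and replacements of a linear variable by $y\,m$ or $\mathsf{Unlin}\,z$. These neither duplicate subterms nor create redexes. So the core term has polynomial size and no redex. Its normal form and canonical form can be computed in polynomial time.

Represent a canonical form by a coloured directed graph, with vertices for syntax nodes, blocks and binding positions. Colours record term formers, argument positions and the names of free variables. The members of a block receive no position. Add an edge from each bound occurrence to its binding position. Two canonical forms agree exactly when these graphs are isomorphic. Isomorphism of coloured directed graphs reduces to GI, so Theorem 10 gives the upper bound in (1).

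With cuts, the core term has elementary size, and the heights of its types are bounded by the input size. Lemma 4 followed by exhaustive isomorphism testing gives the upper bound in (2).

For the lower bounds we abbreviate

$$\blacksquare A=\mathsf{Grd}_0\mathsf{Lin}\,A,\qquad[l]=\mathsf{Grd}\,0\,(\mathsf{Lin}\,l),\qquad\hat z=\mathsf{Unlin}\,z.$$

An occurrence inside brackets contributes usage $0$ outside them. We contract variables only after they have acquired grade $0$, so only the grades $0$ and $1$ occur.

**GI-hardness.** Consider the sequent

$$g:_0\mathsf{Lin}\,\blacksquare\mathsf I,\ \ k:_0\mathsf{Lin}(\blacksquare\mathsf I\multimap\blacksquare\mathsf I\multimap\mathsf I);\ \emptyset\ \vdash\ \blacksquare\mathsf I.$$

Given a directed graph on $\{1,\dots,N\}$, take one line

$$\mathsf{let}\ \mathsf{Grd}\,0\,z_i=\hat g\ \mathsf{in}$$

for each vertex $i$, followed by one line

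$$\mathsf{let}\ \mathsf i=\hat k\,[\hat z_i]\,[\hat z_j]\ \mathsf{in}$$

for each edge $(i,j)$. End with $\mathsf i$ and enclose the whole term in brackets.

This term has a cut-free derivation of polynomial size. Vertex lines use $\mathsf{Lin}_L$ and $\mathsf{Grd}_L$. Edge lines use $\mathsf{Lin}_L$, $\multimap_L$ twice, and $\mathsf I_L$. In the canonical form, the block under the outer $\mathsf{Lin}$ has one definition per vertex and one per edge. Each edge definition names its two endpoints in order. Two such canonical forms agree exactly when the directed graphs are isomorphic.

**Tower-hardness.** In a general semiring, $\blacksquare$ has no dereliction. We supply it at one atom by a free variable $d:\mathsf{Lin}(\blacksquare a\multimap a)$. Write $\lambda[x].l$ for $\lambda x'.\,\mathsf{let}\ \mathsf{Grd}\,0\,x=x'\ \mathsf{in}\ l$. Translate simple types by $o^\circ=a$ and $(\sigma\to\tau)^\circ=\blacksquare\sigma^\circ\multimap\tau^\circ$. Define terms $d_\sigma:\blacksquare\sigma^\circ\multimap\sigma^\circ$ by

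$$d_o=\hat d,\qquad d_{\sigma\to\tau}=\lambda[f].\lambda[y].\,d_\tau\,[\hat f\,[\hat y]].$$

Translate simply typed terms by

$$(x^\sigma)^\circ=d_\sigma[\hat x],\qquad(MN)^\circ=M^\circ[N^\circ],\qquad(\lambda x.M)^\circ=\lambda[x].M^\circ.$$

Every bound graded variable has usage $0$. For closed $M:o\to o\to o$, put $T(x,y)=[M^\circ[\hat x][\hat y]]$. Both $T(x,y)$ and $T(x,x)$ have derivations of type $\blacksquare a$ in the context consisting of $d$ and $x,y:\mathsf{Lin}\,a$, all at grade $0$. These derivations can be computed in elementary time.

In this context, every neutral linear term has type $a$ or $\blacksquare a\multimap a$. This follows by induction, since a let would need a neutral subterm of tuple type in the same context. Hence a normal form of $T(x,y)$ has the shape

$$[\hat d\,[\cdots\hat d\,[\hat w]\cdots]],\qquad w\in\{x,y\}.$$

Take the LNL model $\mathcal C=\mathcal M=\mathbf{Set}$ with the identity adjunction. Let $a$ have two elements and let $d$ be the identity. Each $d_\sigma$ then denotes an identity, so $M^\circ$ denotes the same function as $M$. Therefore $w=x$ exactly when $M=_\beta\lambda xy.x$.

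The normal form of $T(x,x)$ is obtained by renaming $y$ to $x$. If $w=x$, the two normal forms coincide. If $w=y$, they have different free variables and hence different canonical forms. This remains true after substituting $\mathsf I$ for $a$, since only η-steps are then needed to renormalise. Theorem 10 completes the reduction. ∎

## 5 Discussion

### 5.1 Linear base, graded base, and the graded arrow

The typed calculi called Linear Base and Graded Base in [16] are both fragments of $\mathrm{mGL}^{\to}$. The first uses $\multimap$ and $\mathsf{Grd}_r\mathsf{Lin}$, and the second uses atoms and $\to_r$. Theorem 10 therefore applies to both styles of graded calculus. It does not conflict with the observation in [25] that $\mathsf{Grd}_r$ distributes over $\boxtimes$, since the left adjoint of an LNL model does so too.

One would like the theorem to hold for an arrow with arbitrary codomain. It does not.

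**Proposition 14.** If $\mathsf J$ is allowed as the codomain of an arrow, then over $(\mathbb N,=)$ there are derivations that agree in every LNL model but differ in some model of Definition 7.

*Proof.* Consider the terms $f\,x\,y$ and $f\,y\,x$ for the sequent

$$f:_1(p\to_1p\to_1\mathsf J),\ x:_1p,\ y:_1p\ \vdash\ \mathsf J.$$

They agree in LNL models, where $\mathsf J$ is terminal.

Now let $\mathcal C=\mathcal M$ be a strict monoidal version of pointed sets with the smash product, and take the identity adjunction. Put $0\odot X=\mathsf J$, and $r\odot X=X$ for $r>0$. Let $\mathsf{contr}_{q,r}$ be the diagonal when $q,r>0$. Let all other structure maps be identities. The axioms hold because the diagonal is natural, monoidal, coassociative and cocommutative, and because in $\mathbb N$ sums and products of positive numbers are positive.

Give $p$ two elements $b,c$ besides the base point. Choose $f$ sending $(b,c)$ to the non-base point of $\mathsf J$ and $(c,b)$ to the base point. This distinguishes the two terms. ∎

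### 5.2 Related work

The logic and its models are due to Vollmer et al. [25], building on [5, 9, 15]. Hanukaev and Eades [11] give a system with several modes whose semantics includes these models, and prove β and η sound for it. Liepelt et al. [16] relate the linear-base and graded-base styles by translations. Theorem 10 concerns a converse question, namely whether forgetting grades can identify distinct proofs. Its answer fits the view of a type system as a functor that refines an underlying calculus [17]. Computing usage from terms is a familiar part of graded type checking; see, for example, [1].

The core equations follow Barber's dual intuitionistic linear logic [4]. Ohta and Hasegawa [19] decide equality for its $\{!,\multimap\}$-fragment by rewriting. Acclavio, Heijltjes and Hughes [2] study canonical proof nets for intuitionistic multiplicative linear logic. For classical multiplicative linear logic with units, proof equivalence is PSPACE-complete [13].

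Definition 5 is a form of let-floating [20]. Graph isomorphism is known to arise from permutable bindings in other calculi [22], and our hardness proof uses the same idea. The model $\mathcal N$ adapts presheaf normalisation by evaluation [3, 8], which has substructural counterparts in [12, 24]. Appendix A uses Turing's degree argument, as recalled in [18].

### 5.3 Further work

We have not classified the semirings for which erasure stays faithful with unrestricted arrows. A function returning a pair can be used at any common upper bound of the usages of its components, so an exact usage need no longer exist. Additives raise a similar difficulty. We also have not determined whether the particular equations listed in [25] generate all of $\equiv$.

## Appendix A. Proof of Lemma 4

Let $L$ range over possibly empty sequences of lets. An *introduction* is a term of the form $\mathsf{Lin}\,l$, $\lambda\vec z.t$, $L[\lambda x.l]$ or $L[\langle\vec t;\vec l\rangle]$. The *principal arguments* of $\mathsf{Unlin}\,t$, $t\,\vec t$, $l\,m$ and $\mathsf{let}\ \xi=m\ \mathsf{in}\ l$ are $t$, $t$, $l$ and $m$ respectively.

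A *redex* is one of these four terms whose principal argument is an introduction. Its *degree* is the height of the type of that argument. We contract it by moving $L$ outwards with (cc) and applying (β). Write $\|s\|$ for the number of nodes of $s$.

**Claim.** If every redex of $s$ has degree at most $d$, then $s$ rewrites to a term $s'$ such that:

1. every redex of $s'$ has degree less than $d$;
2. $\|s'\|\le2^{\|s\|}$;
3. if the type of $s$ has height at least $d$ and $s'$ is an introduction, then so is $s$.

We argue by induction on $s$. Rewrite the immediate subterms, obtaining $s_0$.

Suppose first that $s_0$ is not a redex of degree at least $d$. Put $s'=s_0$. Then (1) holds, and (2) follows from $1+\sum_k2^{\|s_k\|}\le2^{\|s\|}$, where the $s_k$ are the immediate subterms. For (3), the outer former is unchanged, and if it is a let we apply (3) to its body.

Otherwise, (3) for the principal argument shows that $s$ was already a redex, so the degree is exactly $d$. Contract $s_0$ to obtain $s'$. The substituted terms have types of height less than $d$. Any redex created by the substitution has such a type as the type of its principal argument, which gives (1). The size of $s'$ is at most the product of the sizes of the immediate subterms of $s_0$, which gives (2).

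For (3), an application or $\mathsf{Unlin}$ redex has a type of height less than $d$, so only a let redex matters. There $s'=L[l'[\vec t,\vec m/\xi]]$, where $l'$ is the rewritten body. If its type has height at least $d$, then $l'$ is not of the form $L'[x]$ with $x$ in $\xi$. So if $s'$ is an introduction, then $l'$ is one. By induction the original body is one, and hence so is $s$. This proves the claim.

Iterating the claim removes all redexes within the stated bound. For neutral terms, define η-expansion by recursion on the type, as the identity at atoms and otherwise by

$$\eta(h)=\mathsf{Lin}\,\eta(\mathsf{Unlin}\,h),\qquad\eta(h)=\lambda\vec z.\,\eta(h\,\eta(\vec z)),$$

$$\eta(e)=\lambda x.\,\eta(e\,\eta(x)),\qquad\eta(e)=\mathsf{let}\ \xi=e\ \mathsf{in}\ \langle\eta(\vec z);\eta(\vec x)\rangle.$$

By simultaneous induction, a redex-free term that is not an introduction expands to a neutral term, and every redex-free term expands to a normal term. Each original node is expanded at most once, at a cost polynomial in the size of its type. ∎

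## Appendix B. Proof of Lemma 6

Since $\mathsf{can}$ is compositional, invariance under $\approx$ reduces to the equation

$$F[\mathsf{let}\ \xi=m\ \mathsf{in}\ l]=\mathsf{let}\ \xi=m\ \mathsf{in}\ F[l].$$

For frames other than $\lambda x.[\,]$, the two sides have the same body and the same union of blocks. For $\lambda x.[\,]$, consider the definitions in $D_m\cup\{\xi=b_m\}$. Their free variables are free in $m$ or defined in $D_m$. They therefore mention neither $x$ nor a variable defined in $D_l$. So none enters $E$, and $E$ is the same on both sides.

For the converse, keep annotations temporarily. A *sequentialisation* of a canonical form lists each block so that definitions precede their uses, and reads the list as nested lets. Two linear extensions of a finite partial order differ by adjacent swaps of incomparable elements. Such swaps are instances of (cc), so all sequentialisations of one canonical form are related by $\approx$.

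By induction, every term is related by $\approx$ to a sequentialisation of its canonical form. For formers other than $\lambda x$, pull the lets of the linear subterms outwards through the frames. For $\lambda x.l$, first put $D_l\setminus E$ before $E$. This is possible because no definition outside $E$ uses a variable defined in $E$. Then pull $D_l\setminus E$ through $\lambda x$.

If two normal terms have the same canonical form, we can thus convert them to normal terms that differ at most in their annotations. Their context and type determine those annotations, so the converted terms coincide. ∎

## Appendix C. Proof of Lemma 8

Write $\alpha:\delta\odot\Delta\to\delta'\odot\Delta$ for componentwise approximation, where $\delta'\le\delta$. For $k\ge0$, componentwise contraction followed by symmetry gives

$$c_{\delta_1,\dots,\delta_k}:(\delta_1+\dots+\delta_k)\odot\Delta\to(\delta_1\odot\Delta)\boxtimes\dots\boxtimes(\delta_k\odot\Delta).$$

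For $k=0$ this is weakening. Definition 7 gives three facts.

- **(C1)** The maps $c$ are associative, commutative and unital, and commute with $\alpha$. A composite of approximations is an approximation.
- **(C2)** We have $r\odot(\delta\odot\Delta)=(r\delta)\odot\Delta$. The functor $r\odot-$ sends $c_{\delta_1,\dots,\delta_k}$ to $c_{r\delta_1,\dots,r\delta_k}$, and $\alpha$ to $\alpha$.
- **(C3)** At the object $\delta\odot\Delta$, contraction for the grades $r_1,\dots,r_k$ is $c_{r_1\delta,\dots,r_k\delta}$, and approximation for $q\le r$ is $\alpha:(r\delta)\odot\Delta\to(q\delta)\odot\Delta$.

Fact (C3) uses monoidality of the transformations, followed by their compatibility with the action.

**Interpretation.** For well-graded terms we define

$$[\![t]\!]:u(t)\odot\Delta\to U,\qquad[\![l]\!]:\mathsf{Mny}(u(l)\odot\Delta)\otimes\Gamma\to A.$$

For a list we put

$$[\![\vec t]\!]^\rho=\big(\boxtimes_k\,\rho_k\odot[\![t_k]\!]\big)\circ c\ :\ u_\rho(\vec t)\odot\Delta\to\rho\odot\vec U.$$

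The clauses are as follows.

- A variable weakens the unused graded hypotheses.
- $\mathsf{Lin}$ and $\mathsf{Unlin}$ transpose across the adjunction.
- A former with several subterms first splits the graded context by $c$, or by $\mathsf{Mny}\,c$, according to the sum in Definition 1.
- A tuple then applies $\mathsf{Mny}[\![\vec t]\!]^\rho\otimes\bigotimes_k[\![l_k]\!]$.
- An application evaluates, using $[\![\vec t]\!]^\rho$ for graded arguments.
- A let applies $[\![m]\!]$, approximates the bound graded variables down to their usage in the body, and applies $[\![l]\!]$.
- An abstraction curries, after the same approximation when it is graded.

Let $[\![s]\!]_\delta$ be $[\![s]\!]$ precomposed with approximation from $\delta$. For a list, use $[\![\vec t]\!]^{(1,\dots,1)}$. In an LNL model, $\alpha$ is the identity and $c$ is a diagonal, so this is the ordinary interpretation.

By induction, using (C1) and (C2), adding an unused graded variable precomposes $[\![s]\!]$ with its weakening. We use this fact without further mention.

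**Lists.** The following identities hold:

$$
\begin{array}{ll}
\text{(L1)}& c\circ[\![\vec t]\!]^{\rho^1+\dots+\rho^k}=\big(\boxtimes_j[\![\vec t]\!]^{\rho^j}\big)\circ c\qquad(k\ge0),\\
\text{(L2)}& [\![\vec t]\!]^{r\rho}=r\odot[\![\vec t]\!]^\rho,\\
\text{(L3)}& \alpha\circ[\![\vec t]\!]^\rho=[\![\vec t]\!]^{\rho'}\circ\alpha\qquad(\rho'\le\rho),\\
\text{(L4)}& [\![\vec t,\vec t\,']\!]^{\rho,\rho'}=([\![\vec t]\!]^\rho\boxtimes[\![\vec t\,']\!]^{\rho'})\circ c,\\
\text{(L5)}& [\![\vec z]\!]^\rho=\mathrm{id}\qquad\text{if }\vec z\text{ lists all of }\Delta.
\end{array}
$$

For (L1), move contraction past each $[\![t_i]\!]$ by naturality. Identify the resulting contraction with $c$ by (C3), and regroup by (C1). The proof of (L3) is the same, with approximation in place of contraction. Identity (L2) follows from (C2) and strictness, and (L4) from (C1). For (L5), use $r\odot\mathsf{weak}=\mathsf{weak}$ and unitality.

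**Substitution.** If $\vec t$ replaces all graded variables, then

$$[\![t[\vec t]]\!]=[\![t]\!]\circ[\![\vec t]\!]^{u(t)},\qquad[\![l[\vec t]]\!]=[\![l]\!]\circ(\mathsf{Mny}[\![\vec t]\!]^{u(l)}\otimes\mathrm{id}).\tag{S}$$

We argue by induction on the term. For a variable, (L4) separates the component used, if any, and (L1) with $k=0$ discards the others. At a splitting of the context, apply (L1).

For a list $\vec s$ of graded arguments, (L1), (L2) and the induction hypothesis give

$$
\begin{aligned}
[\![\vec s]\!]^\rho\circ[\![\vec t]\!]^{u_\rho(\vec s)}
&=\big(\boxtimes_k\,\rho_k\odot([\![s_k]\!]\circ[\![\vec t]\!]^{u(s_k)})\big)\circ c\\
&=[\![\vec s[\vec t]]\!]^\rho .
\end{aligned}
$$

Under a binder the substitution is extended by the bound variables. By (L4), (L5) and unitality,

$$[\![\vec t,\vec z]\!]^{\delta,\rho}=[\![\vec t]\!]^\delta\boxtimes\mathrm{id}.$$

This commutes with approximation of the bound variables. Naturality of currying and transposition completes the induction.

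For linear substitution we have, up to symmetry,

$$[\![l[m/x]]\!]=[\![l]\!]\circ(\mathrm{id}\otimes[\![m]\!])\circ(\mathsf{Mny}\,c\otimes\mathrm{id}).\tag{S′}$$

This follows by induction along the path to $x$, which passes through frames only. Each case uses (C1), and the abstraction case also uses naturality of currying.

**Steps.** We show that a step from $s$ to $s'$ satisfies $[\![s]\!]=[\![s']\!]\circ\alpha$, with $\mathsf{Mny}\,\alpha\otimes\mathrm{id}$ in place of $\alpha$ for linear terms. By (C1) and (C2), every term former preserves this relation. It therefore suffices to consider steps at the root.

The β and η laws for $\mathsf{Lin}$ say that the two transpositions are inverse. The laws for $\multimap$ follow from closedness and (S′). The other two η laws follow from (L5), together with closedness for the graded arrow.

In the other two β laws, the redex supplies its graded arguments through $\alpha\circ[\![\vec t]\!]^\rho$, where $\alpha$ lowers $\rho$ to the usage $\rho'$ in the body. By (L3), this is $[\![\vec t]\!]^{\rho'}\circ\alpha$. Identities (L4), (L5), (S) and (S′) identify the remaining composite with the interpretation of the reduct.

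In (cc), both sides split the context into the same pieces and apply $[\![m]\!]$ to one of them. They agree by (C1) and the symmetric monoidal laws, together with naturality of currying when $F=\lambda x.[\,]$. This proves part (1).

**Derivations.** Strict monoidality identifies $r\odot X$ with $(r,\dots,r)\odot X^\flat$. The structural maps of $X$ become the componentwise maps on $X^\flat$, because they are monoidal. We prove part (2) by induction on $\Pi$.

- The graded identity axiom is (L5). The linear identity and the right unit rules are immediate.
- $\mathsf J_L$ and $\boxtimes_L$ change neither the core term nor the denotation.
- weak adds unused variables, and sub composes approximations.
- Exchange and cont are instances of (S), with symmetry for linear exchange. For cont, (L4) and (L5) give $[\![\vec z,\vec z]\!]^{\rho,\rho'}=c_{\rho,\rho'}$.
- For gcut, let $\Pi'$ be the first premise, with core list $\vec t$. The induction hypothesis, (C2) and (L2) give $r\odot[\![\Pi']\!]=[\![\vec t]\!]^{(r,\dots,r)}\circ\alpha$. Move the second premise's approximation past this map by (L3), then apply (S).
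- The same calculation gives $\mathsf{Grd}_R$ and the evaluation in $\to_L$. The rest of $\to_L$ is a gcut.
- Linear cut, $\multimap_L$ and $\mathsf{Lin}_L$ use (S′).

The remaining rules match the defining clauses of the interpretation. Concatenating disjoint contexts agrees with splitting a shared context and weakening the unused parts, by unitality. Approximations of bound variables are precisely those inserted by the binder clauses. Approximations of free variables move to the outside by (C1). ∎

## Appendix D. Proof of Lemma 9

All types and terms in this appendix are erased. Write $\Theta=(\Delta;\Gamma)$ for contexts, and $\Theta,\Xi$ for their componentwise disjoint concatenation.

**The base categories.** The objects of $\mathbb F$ are contexts $\Delta$. A morphism $\Delta\to\Delta'$ is a type-preserving function from the variables of $\Delta'$ to those of $\Delta$. Concatenation is a Cartesian product in $\mathbb F$.

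A *prefix* $w:\Theta\to\Theta'$ has two parts.

- A sequence $L$ of lets with neutral right-hand sides, starting in $\Theta$. Each let consumes some linear variables and adds the variables of its pattern.
- A type-preserving map $\pi$ from the variables of $\Theta'$ to those available after $L$, bijective on linear variables.

For any context $\Xi$, a prefix sends a neutral or normal linear term $s$ over $\Theta',\Xi$ to the term

$$s\cdot w=L[s\pi]$$

of the same kind over $\Theta,\Xi$. This action respects $\approx$. Identify two prefixes when their actions agree modulo $\approx$ for all $\Xi$ and all such $s$.

Prefixes compose by renaming and concatenating their lets, and composition corresponds to successive action. Their classes therefore form a category $\mathbb W$.

Define $w_1\otimes w_2$ by concatenation on disjoint contexts. This is well defined on classes because $\Xi$ was arbitrary. Prefixes on disjoint contexts commute by (cc), which gives the interchange law. With permutations as symmetries, $\mathbb W$ is symmetric monoidal. The functor $i:\mathbb F\to\mathbb W$, $\Delta\mapsto(\Delta;\emptyset)$, is strict symmetric monoidal.

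**The model.** We use the following standard facts [7, 14]. Presheaves on a small symmetric monoidal category form a symmetric monoidal closed category under Day convolution. A map $P_1\otimes\dots\otimes P_k\to Q$ is a family

$$P_1(\Theta_1)\times\dots\times P_k(\Theta_k)\to Q(\Theta_1,\dots,\Theta_k)$$

natural in each argument. Over a Cartesian base, convolution is the Cartesian product. Left Kan extension along a strong symmetric monoidal functor is strong symmetric monoidal.

Let $\mathcal C$ and $\mathcal M$ be the presheaf categories on $\mathbb F$ and $\mathbb W$. Let $\mathsf{Lin}=i^*$, and let $\mathsf{Mny}=i_!$ be its left adjoint. The facts above make this an LNL adjunction. Write $\iota$ for its unit.

Neutral and normal terms of type $T$, modulo $\approx$, form presheaves $\mathsf{Ne}_T$ and $\mathsf{Nf}_T$. These are presheaves on $\mathbb F$ for graded $T$ and on $\mathbb W$ for linear $T$. At an atom they coincide, and we interpret the atom by this presheaf. This defines $\mathcal N$.

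By (cc), linear application, linear abstraction and tupling are natural for prefixes in each linear argument. The other formers are natural for renamings. Also by (cc), the assignment

$$e\mapsto w_e=(\mathsf{let}\ \xi=e\ \mathsf{in}\ -)$$

is a natural map $\mathsf{Ne}_{\langle\Theta'\rangle}\to\mathbb W(-,\Theta')$.

**Reflection and reification.** By recursion on $T$, define natural maps

$$\mathsf{Ne}_T\xrightarrow{\ \uparrow\ }[\![T]\!]\xrightarrow{\ \downarrow\ }\mathsf{Nf}_T.$$

For $\Theta=(\vec z;\vec x)$, define the *generic element*

$$g_\Theta=\iota({\uparrow}\vec z)\otimes{\uparrow}x_1\otimes\dots\otimes{\uparrow}x_k\ \in[\![\Theta]\!](\Theta).$$

At atoms, both maps are identities. At other types they are:

$$
\begin{array}{lll}
\mathsf{Lin}\,A: & {\uparrow}h={\uparrow}(\mathsf{Unlin}\,h) & {\downarrow}f=\mathsf{Lin}({\downarrow}f)\\
\vec U\to U: & ({\uparrow}h)(\vec f)={\uparrow}(h\,{\downarrow}\vec f) & {\downarrow}f=\lambda\vec z.\,{\downarrow}(f({\uparrow}\vec z))\\
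A\multimap B: & ({\uparrow}e)(f)={\uparrow}(e\,{\downarrow}f) & {\downarrow}f=\lambda x.\,{\downarrow}(f({\uparrow}x))\\
\langle\Theta'\rangle: & {\uparrow}e=g_{\Theta'}\cdot w_e & {\downarrow}(\iota(\vec f)\otimes f'_1\otimes\dots\otimes f'_k)=\langle{\downarrow}\vec f;{\downarrow}\vec f'\rangle
\end{array}
$$

The naturality properties just noted, with the universal properties of convolution, internal hom and $i_!$, make these well-defined natural maps.

**Recovering a term from its denotation.** For a linear term over $\Theta$, put $l^\bullet=[\![l]\!](g_\Theta)$. For a graded term over $\vec z$, put $t^\bullet=[\![t]\!]({\uparrow}\vec z)$. We prove simultaneously that

$$s^\bullet={\uparrow}s\quad\text{for neutral }s,\qquad{\downarrow}s^\bullet=s\quad\text{for normal }s,$$

where terms are taken modulo $\approx$.

The map that splits a context sends its generic element to the tensor of the generic elements of the pieces, restricted along the diagonal renaming of $\Delta$. Indeed, $\mathsf{Mny}$ of the diagonal sends $\iota(f)$ to the restriction of $\iota(f)\otimes\iota(f)$ along that renaming. Likewise, discarding $\Delta$ gives restriction along weakening. Suppressing these restrictions, we obtain:

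- $x^\bullet={\uparrow}x$ and $z^\bullet={\uparrow}z$.
- $(\mathsf{Lin}\,l)^\bullet=l^\bullet$ and $(\mathsf{Unlin}\,t)^\bullet=t^\bullet$.
- $(e\,n)^\bullet=e^\bullet(n^\bullet)$, which by induction is ${\uparrow}(e\,{\downarrow}n^\bullet)={\uparrow}(e\,n)$. Graded application is the same.
- $(\lambda x.n)^\bullet({\uparrow}x)=n^\bullet$, so reification returns $\lambda x.n$. Graded abstraction is the same.
- $\langle\vec v;\vec n\rangle^\bullet=\iota(\vec v^{\,\bullet})\otimes n_1^\bullet\otimes\dots\otimes n_k^\bullet$, so reification returns the tuple.

These equations settle every case except let. Consider $\mathsf{let}\ \xi=e\ \mathsf{in}\ s$, with $e$ over $(\Delta;\Gamma_1)$ and $s$ over $(\Delta;\Gamma_2),\Theta'$. By induction, $e^\bullet=g_{\Theta'}\cdot w_e$. Splitting the context and applying $[\![e]\!]$ therefore sends the generic element to

$$g_{(\Delta;\Gamma_2),\Theta'}\cdot w,$$

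where $w$ is $\mathrm{id}\otimes w_e$ composed with the diagonal renaming. The prefix $w$ acts by inserting $\mathsf{let}\ \xi=e\ \mathsf{in}$. Naturality of $[\![s]\!]$ gives

$$(\mathsf{let}\ \xi=e\ \mathsf{in}\ s)^\bullet=s^\bullet\cdot w.$$

Naturality of $\uparrow$ proves the neutral case, and naturality of $\downarrow$ proves the normal case.

Thus the denotation of a normal term determines its $\approx$-class. ∎
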